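\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pn}[Tm]{Proposition}

\title{Inverse problem for Dirac systems with singular potentials and rectangular Weyl functions}
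\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirac system with a rectangular matrix potential is equivalent to a canonical system $y'=\I zjG(x)y$, where $G$ is positive and $j$-unitary. The potential is expressed via the derivative of $G$. We recover $G$ from the Weyl function by an explicit formula, assuming only that $G$ itself is locally summable, and we describe all the corresponding Weyl functions. In particular, this covers potentials which are matrix measures or derivatives of H\"older functions with exponent greater than $1/2$. The main tool is an injective operator, with a possibly unbounded inverse, which intertwines a triangular integral operator and the operator of integration.
\end{abstract}

\section{Introduction}
This paper deals with the self-adjoint Dirac system
\begin{equation}\label{D}
y'(x,z)=\I\big(zj+jV(x)\big)y(x,z)\qquad (x\ge 0),
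\end{equation}
in which
\[
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},\qquad m=m_1+m_2,
\]
and the potential $v$ has size $m_1\times m_2$. We are interested in potentials which need not be functions.

The inverse theory of \eqref{D} originates with M.G.~Krein \cite{Kr}. Rectangular potentials were recovered from Weyl functions in \cite{FKRS} (see also \cite{SSR}) when they are locally bounded, and by A.L.~Sakhnovich \cite{Sa15} when they are locally square-summable. For the latter class, Weyl functions were characterized in \cite{Sa18} and spectral functions in \cite{Sa23}; see also \cite{GS}. For square matrix potentials with summable entries, local uniqueness was proved by Clark and Gesztesy \cite{CG}, and the reconstruction on a finite interval was carried out in \cite{AHM,Puy,MyP}. A rectangular potential can be completed by zeros to a square one, so we do not regard mere uniqueness in $L^1_{\rm loc}$ as new.

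Much more is known if $m_1=m_2=1$, since de Branges' theorem \cite{dB} on $2\times2$ canonical systems requires no smoothness. It underlies the uniqueness results of \cite{EKT,LW}, the treatment of measure potentials in \cite{Ze}, and the reconstruction via boundedly invertible truncated Toeplitz operators in \cite{BR,MP}. De Branges' theorem fails for general canonical systems of larger size. For such systems Arov and Dym \cite{AD} obtained uniqueness theorems in which right regularity, or strong regularity, of the fundamental solution is a hypothesis. Here we solve the inverse problem for Dirac systems of any size with no hypothesis of this kind and with no smoothness.

To state the result, we put \eqref{D} in canonical form. Let $v$ be locally summable for the moment, let $u(x,z)$ be the solution of \eqref{D} with $u(0,z)=I_m$, and set
\begin{equation}\label{U}
U(x)=u(x,0)=\begin{bmatrix}\beta(x)\\ \g(x)\end{bmatrix},\qquad H=\g^*\g,\qquad G=j+2H,
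\end{equation}
where $\g$ has $m_2$ rows. The matrix $U$ is $j$-unitary, that is, $U^*jU=UjU^*=j$. Hence $\g j\g^*=-I_{m_2}$, $H+j=\beta^*\beta$, $G=U^*U$ and $UjG=jU$. It follows that
\begin{equation}\label{uw}
u(x,z)=\E^{\I xz}U(x)w(x,2z),
\end{equation}
where
\begin{equation}\label{C}
w'(x,\la)=\I\la jH(x)w(x,\la),\qquad w(0,\la)=I_m.
\end{equation}
Equivalently, $U^{-1}u$ solves $y'=\I zjGy$. No derivative of $U$ appears in \eqref{C}.

\begin{Dn}
A locally summable $m\times m$ matrix function $H$ on $[0,\infty)$ is called a Dirac Hamiltonian if $G=j+2H$ is positive and $j$-unitary almost everywhere.
\end{Dn}
For such $H$ we have $jGj=G^{-1}$, and so $U=G^{1/2}$ is $j$-unitary. Thus the Dirac Hamiltonians are exactly the functions $\g^*\g$, where $\g$ is the lower block row of a locally square-summable $j$-unitary function $U$. In \cite{Sa15} it is the \emph{derivative} of $U$ that is locally square-summable.

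\begin{Dn}
A holomorphic $m_2\times m_1$ matrix function $\vp$ in the upper half-plane $\BC_+$ is called a Weyl function of $H$ if, for all $z\in\BC_+$,
\begin{equation}\label{Weyl}
\int_0^\infty \E^{-2x\Im z}\begin{bmatrix}I_{m_1}&\vp(z)^*\end{bmatrix}w(x,2z)^*G(x)w(x,2z)\begin{bmatrix}I_{m_1}\\ \vp(z)\end{bmatrix}dx<\infty .
\end{equation}
\end{Dn}
By \eqref{uw}, for system \eqref{D} this is the usual requirement that $u\left[\begin{smallmatrix}I\\ \vp\end{smallmatrix}\right]$ be square-summable. The Weyl function exists, is unique, and is a Schur function, that is, holomorphic and contractive in $\BC_+$ (Proposition \ref{PnW}).

We write $\wh f(\la)=\int_0^\infty\E^{\I\la x}f(x)dx$. Given any $m_2\times m_1$ Schur function $\vp$, we put $\psi(\la)=\vp(\la/2)$. By the Paley--Wiener theorem, the relations
\begin{equation}\label{PhiT}
\psi(\la)=\I\la\wh\Phi_1(\la),\qquad \wh{Tf}=\psi\wh f
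\end{equation}
define a matrix function $\Phi_1$ such that $\E^{-\ve x}\Phi_1\in L^2(0,\infty)$ for all $\ve>0$, and a contraction $T:L^2_{m_1}(0,\infty)\to L^2_{m_2}(0,\infty)$. Moreover,
\begin{equation}\label{Tconv}
(Tf)(x)=-\frac{d}{dx}\int_0^x\Phi_1(x-t)f(t)dt.
\end{equation}
Let $P_\xi$ denote restriction to $(0,\xi)$, so that $P_\xi^*$ is extension by zero. Put
\begin{equation}\label{SPi}
T_\xi=P_\xi TP_\xi^*,\qquad S_\xi=I-T_\xi T_\xi^*\ge0,\qquad
\Pi_\xi c=\begin{bmatrix}\Phi_1(\cdot)&I_{m_2}\end{bmatrix}c,
\end{equation}
where $\Pi_\xi$ maps $\BC^m$ into $L^2_{m_2}(0,\xi)$. Finally, set $M(0)=0$ and
\begin{equation}\label{M}
M(\xi)=\lim_{\ve\downarrow0}\Pi_\xi^*(S_\xi+\ve I)^{-1}\Pi_\xi\qquad(\xi>0),
\end{equation}
provided that this monotone limit is finite.

\begin{Tm}\label{Main}
{\rm (i)} Every Dirac Hamiltonian $H$ is uniquely recovered from its Weyl function $\vp$. Namely, the limit \eqref{M} is finite and
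\begin{equation}\label{rec}
\int_0^\xi H(x)dx=M(\xi)\qquad(\xi\ge0).
\end{equation}
{\rm (ii)} Conversely, let $\vp$ be a Schur function such that $M$ is finite and absolutely continuous on every interval $[0,l]$. Then $M'$ is a Dirac Hamiltonian and $\vp$ is its Weyl function.
\end{Tm}

\begin{Cy}\label{CyPot}
In each of the following two classes, the $m_1\times m_2$ potential $v=q'$, where $q(0)=0$, is uniquely determined by the Weyl function:

{\rm (a)} $q$ is right-continuous and has locally bounded variation, so that $v$ is a matrix measure;

{\rm (b)} $q$ is continuous and has locally finite $\alpha$-variation for some $\alpha<2$.
\end{Cy}
The meaning of \eqref{D} for these potentials is recalled in Section \ref{Inv}. As far as we know, both Theorem \ref{Main} and Corollary \ref{CyPot} are new for every $m>2$. We also prove a local Borg--Marchenko theorem for all Dirac Hamiltonians (Theorem \ref{BM}), and we extend the characterization of \cite{Sa18} from $L^2_{\rm loc}$ to $L^p_{\rm loc}$, $1\le p\le\infty$ (Theorem \ref{TmLp}).

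For boundedly invertible $S_\xi$, formula \eqref{rec} has the form familiar from L.A.~Sakhnovich's method of operator identities \cite{SaL}. In \cite{Sa15} it is derived from the similarity of the operators
\begin{equation}\label{KA}
K=\I\g(x)j\int_0^x\g(t)^*\,\cdot\,dt,\qquad A=-\I\int_0^x\,\cdot\,dt,
\end{equation}
and the construction of that similarity uses $\g'$. In our setting $\g'$ is not available, and $S_\xi$ may have no bounded inverse (Remark \ref{RkEx}). We construct instead, directly from $\vp$, a triangular contraction $W$ with $WK=AW$. The central point is that $W$ is always injective.

Throughout the paper, $\eta=\Im\la$, $|c|$ is the Euclidean norm of a vector $c$, and $L^2_r$ is the space of square-summable $\BC^r$-valued functions. Operators act on matrix functions columnwise. Subscripts as in $w_{21}$ refer to the block partition given by $j$. The letter $C$ stands for various constants.

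\section{Fundamental solution and Weyl function}
The proof of Theorem \ref{Main}(ii) involves a wider class of Hamiltonians. We call a locally summable $H$ \emph{admissible} if $H\ge0$ and $H+j\ge0$. Dirac Hamiltonians are admissible. For admissible $H$ and $G=j+2H$ we have
\begin{equation}\label{Gin}
-G\le j\le G,\qquad 0\le H\le G,\qquad |c|^2\le\|G\|\,c^*Gc\quad(c\in\BC^m).
\end{equation}
Indeed, $j=(H+j)-H$ and $G=(H+j)+H$, so the Cauchy inequality gives $|b^*jc|^2\le(b^*Gb)(c^*Gc)$, and it remains to take $b=jc$.

Differentiation shows that
\begin{equation}\label{wjw}
w(x,\ov\la)^*jw(x,\la)=j,
\end{equation}
and that every (matrix) solution of $y'=\I\la jHy$ satisfies
\begin{equation}\label{En}
\big(\E^{-2\theta\eta x}y^*jy\big)'=-2\eta\,\E^{-2\theta\eta x}y^*(H+\theta j)y\qquad(0\le\theta\le1).
\end{equation}
Note that $H+\theta j\ge0$. For $\vp$ holomorphic in $\BC_+$ and $\psi(\la)=\vp(\la/2)$, put
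\begin{equation}\label{YPsi}
Y(x,\la)=w(x,\la)\begin{bmatrix}I_{m_1}\\ \psi(\la)\end{bmatrix},\qquad
\Psi(x,\la)=\begin{bmatrix}\psi(\la)&I_{m_2}\end{bmatrix}w(x,\ov\la)^*.
\end{equation}
We write $\vp\in\cln(l)$ if $Y(l,\la)^*jY(l,\la)\ge0$ in $\BC_+$. By \eqref{En}, $Y^*jY$ is nonincreasing in $x$. Hence $\cln(l)\subset\cln(\xi)$ for $\xi<l$, and $\cln(l)$ consists of Schur functions. The next proposition is proved by the usual Weyl disc argument (cf.\ \cite[Subsection 2.2.1]{SSR}).

\begin{Pn}\label{PnW}
An admissible $H$ has a unique Weyl function. This function is the only element of $\bigcap_{l>0}\cln(l)$.
\end{Pn}
\bpr
Since $w^*jw\le j$ in $\BC_+$, the block $w_{22}$ is invertible there, and the choice $\psi=-w_{22}(l,\cdot)^{-1}w_{21}(l,\cdot)$ gives an element of $\cln(l)$. By Montel's theorem the nested sets $\cln(l)$ are compact, so they have a common element. For any such element, \eqref{En} with $\theta=1/2$ gives $\eta\int_0^\infty\E^{-\eta x}Y^*GYdx\le I_{m_1}$, which implies \eqref{Weyl}.

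If there were two Weyl functions, then $\E^{-\eta x}y^*Gy$ would be summable for some $\la\in\BC_+$ and some $y=w\left[\begin{smallmatrix}0\\ c\end{smallmatrix}\right]$, $c\ne0$. However, \eqref{Gin} and \eqref{En} yield $\E^{-\eta x}y^*Gy\ge-\E^{-\eta x}y^*jy\ge|c|^2$.
\epr

\begin{La}\label{LaPsi}
Let $H$ be admissible and let $\vp\in\cln(l)$. Then for $0\le x\le l$ and $\la\in\BC_+$ we have
\begin{align}
&\Psi(x,\la)=\Psi_2(x,\la)\begin{bmatrix}\psi_x(\la)&I_{m_2}\end{bmatrix},\label{Psi1}\\
&0\le-\Psi(x,\la)j\Psi(x,\la)^*\le\E^{-2\eta x}I_{m_2},\label{Psi2}
\end{align}
where $\Psi_2$ is invertible and $\psi_x$ is a Schur function. Moreover,
\begin{equation}\label{Psi3}
\Psi(l,\I\eta)=O(\E^{-\xi\eta})\quad(\eta\to\infty)\quad\text{for every }\xi<l.
\end{equation}
\end{La}
\bpr
The matrix $Y=\left[\begin{smallmatrix}Y_1\\Y_2\end{smallmatrix}\right]$ has rank $m_1$, and $Y_2^*Y_2\le Y_1^*Y_1$. Hence $Y_1$ is invertible and $\psi_x=Y_2Y_1^{-1}$ is a Schur function. By \eqref{wjw} we have $\Psi jY=0$, which gives \eqref{Psi1}. The block $\Psi_2$ is invertible because $\Psi$ has rank $m_2$.

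The first inequality in \eqref{Psi2} follows from \eqref{Psi1}. The columns of $\Psi^*$ solve the system with the parameter $\ov\la$. So, by \eqref{En} with $\theta=1$, the function $\E^{2\eta x}\Psi j\Psi^*$ is nondecreasing. Its initial value is $\psi\psi^*-I\ge-I$, and the second inequality follows.

Let $y=\Psi^*c$, $|c|=1$, and $0\le\xi<l$. Integrating \eqref{En} with $\theta=1/2$ over $(\xi,l)$ and using \eqref{Psi2}, we get $\eta\int_\xi^ly^*Gy\,dx\le\E^{-2\eta\xi}$. By \eqref{Gin},
\[
|y|+|y'|\le(1+|\la|)\|G\|^{1/2}(y^*Gy)^{1/2}.
\]
Thus $|y(l)|\le C\int_\xi^l(|y|+|y'|)dx\le C(1+|\la|)\eta^{-1/2}\E^{-\eta\xi}$. Since $\xi<l$ is arbitrary, \eqref{Psi3} holds.
\epr

The next estimate uses the $j$-unitarity of $G$.

\begin{La}\label{LaGr}
Let $H$ be a Dirac Hamiltonian and let $l,\ve>0$. There is a constant $C_\ve$ such that, for $0\le t\le x\le l$ and $\la\in\BC$,
\begin{equation}\label{Gr}
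\|w(x,\la)w(t,\la)^{-1}\|\le C_\ve\exp\big((x-t)\max(\eta,0)+\ve|\la|\big).
\end{equation}
\end{La}
\bpr
Put $U=G^{1/2}$ and $j_-=\diag(0,I_{m_2})$. Then $UjHU^{-1}=-j_-$. We claim that there is a step function $U_0$ with $j$-unitary values such that
\[
\int_0^l\|F(x)\|dx<\ve,\qquad F:=U_0jHU_0^{-1}+j_-.
\]
Indeed, replace $U$ by $I_m$ on the set where $\|U\|>n$. Since $H$ is summable, the resulting function $U_n$ satisfies the required inequality for a large $n$. Its values lie in the compact set of $j$-unitary matrices of norm at most $n$, so $U_n$ is an a.e.\ limit of step functions with values in that set. The inverses of these matrices also have norm at most $n$. The claim follows by dominated convergence, with the majorant $n^2\|H\|+1$.

If $y'=\I\la jHy$, then on each interval of constancy of $U_0$ the vector $\wt y=U_0y$ satisfies $\wt y\,'=\I\la(F-j_-)\wt y$. Hence
\[
\big(|\wt y|^2\big)'\le2\big(\max(\eta,0)+|\la|\,\|F\|\big)|\wt y|^2.
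\]
Passing from $y$ to $\wt y$ and back costs a factor $n^2$ on each of the finitely many intervals. Gronwall's inequality now gives \eqref{Gr}.
\epr

\section{Intertwining result}
Let $H$ be admissible. We write $H=\g^*\g$, where $\g$ is a locally square-summable $r\times m$ matrix function. For Dirac Hamiltonians we take $r=m_2$ and $\g$ as in the Introduction, and in general one may take $\g=H^{1/2}$. The operators $K$ and $A$ of the form \eqref{KA} act in $L^2_r(0,l)$ and $L^2_{m_2}(0,l)$, respectively.

\begin{Pn}\label{PnInt}
Let $H$ be admissible and let $\vp\in\cln(l)$. Then there is a contraction $W:L^2_r(0,l)\to L^2_{m_2}(0,l)$ such that
\begin{align}
&WW^*=S_l,\qquad W\g=\begin{bmatrix}\Phi_1&I_{m_2}\end{bmatrix},\qquad WK=AW,\label{W1}\\
&P_\xi W=W_\xi P_\xi,\quad\text{where } W_\xi:=P_\xi WP_\xi^*\quad(0<\xi\le l).\label{W2}
\end{align}
If $H$ is a Dirac Hamiltonian, then $\ker W=\{0\}$.
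\end{Pn}

The operator $W$ takes the place of the inverse of the similarity transformation in \cite[Proposition 3.1]{Sa15}. Its construction is a reproducing kernel computation of the kind standard in de Branges' theory. The equality $\ker W=\{0\}$ plays the part of right regularity in \cite{AD}, and of approximate controllability in the boundary control method \cite{Be}. We need two lemmas, the first of which is well known (cf.\ \cite{Si,Sa15}).

\begin{La}\label{LaSup}
Let $\E^{-x}f\in L^2(0,\infty)$, and let $\wh f(\la)=O(\E^{-\xi\eta})$ as $\eta\to\infty$ along some ray $\Re\la=c\eta$. Then $f=0$ on $(0,\xi)$.
\end{La}
\bpr
The entire function $\int_0^\xi\E^{\I\la(x-\xi)}f(x)dx$ has exponential type and is bounded on the ray and in the closed lower half-plane. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant. It tends to zero along $\BR$, so it vanishes.
\epr

\begin{La}\label{LaSep}
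Let $h$ be an entire function such that $|h(\la)|\le C_\ve\E^{\ve|\la|}$ for every $\ve>0$. Let $h_0$ be holomorphic in $\BC_+$ with $|h_0(\la)|\le C/\eta$. If
\[
h(\I\eta)-h_0(\I\eta)=O(\E^{-\delta\eta})\qquad(\eta\to\infty)
\]
for some $\delta>0$, then $h\equiv0$.
\end{La}
\bpr
The function $(h_0(\la)-h(0))/\la$ belongs to the Hardy class $H^2$ of the half-plane $\eta>1$. Hence it equals $\wh k(\la)$, where $\E^{-x}k\in L^2(0,\infty)$. Therefore
\begin{equation}\label{sep1}
\frac{h(\I\eta)-h(0)}{\I\eta}=\sum_{n\ge0}a_n\eta^n=\int_0^\delta\E^{-\eta x}k(x)dx+\rho(\eta),
\end{equation}
where $\rho$ is continuous on $[0,\infty)$ and $\rho(\eta)=O(\E^{-\delta\eta})$. Since $h$ has minimal exponential type, $(n!\,|a_n|)^{1/n}\to0$. Taking Laplace transforms in \eqref{sep1}, we obtain for $\Re s>0$
\[
L(s):=\sum_{n\ge0}\frac{n!\,a_n}{s^{n+1}}=\int_0^\delta\frac{k(x)}{s+x}dx+\int_0^\infty\E^{-s\eta}\rho(\eta)d\eta.
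\]
The series converges for all $s\ne0$, and the last term is holomorphic for $\Re s>-\delta$. So the equality persists for all nonreal $s$ with $|s|<\delta$. The first integral does not exceed $\|k\|_{L^2(0,\delta)}(\pi/|\Im s|)^{1/2}$ in modulus. Thus $|L(s)|\le C|\Im s|^{-1/2}$ near $s=0$, and
\[
2\pi\,n!\,|a_n|\le\int_{|s|=\sigma}|s|^n|L(s)|\,|ds|\le C\sigma^{n+1/2}\to0\qquad(\sigma\to0).
\]
Hence $h$ is constant. Since $h(\I\eta)\to0$, the constant is zero.
\epr

\noindent\textit{Proof of Proposition \ref{PnInt}.}
We construct $W$ in Step 1, complete the proof of \eqref{W1} in Step 2, and prove injectivity in Step 3. We repeatedly use the equation $\Psi'=-\I\la\Psi Hj$.

Step 1. For $\la,\mu\in\BC_+$ and $0\le\xi\le l$ put
\[
B_\xi(\la,\mu)=-\I\,\frac{\Psi(\xi,\la)j\Psi(\xi,\mu)^*}{\la-\ov\mu}.
\]
The kernel $\I(I-\psi_\xi(\la)\psi_\xi(\mu)^*)/(\la-\ov\mu)$ of the Schur function $\psi_\xi$ is positive semidefinite. By \eqref{Psi1}, so is $B_\xi$. Differentiating in $\xi$, we find that
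\begin{equation}\label{B}
B_0(\la,\mu)-\int_0^\xi\Psi(x,\la)H(x)\Psi(x,\mu)^*dx=B_\xi(\la,\mu).
\end{equation}
Let $e_\la(x)=\E^{-\I\ov\la x}$, so that $(f,e_\la c)=c^*\wh f(\la)$ and $T^*e_\la c=e_\la\psi(\la)^*c$. For $S=I-TT^*$ this gives $(Se_\mu b,e_\la c)=c^*B_0(\la,\mu)b$. Finite sums $g=\sum e_{\la_n}c_n$ are dense in $L^2_{m_2}(0,\infty)$. For such $g$ we set
\[
Xg=\sum\g(\cdot)\Psi(\cdot,\la_n)^*c_n\in L^2_r(0,l).
\]
By \eqref{B},
\begin{equation}\label{X}
(Sg,g)-\|P_\xi Xg\|^2=\sum_{k,n}c_k^*B_\xi(\la_k,\la_n)c_n\ge0.
\end{equation}
Hence $X$ extends to a contraction. Its adjoint $\clw=X^*$ acts by the formula
\begin{equation}\label{Wf}
\wh{\clw f}(\la)=\int_0^l\Psi(x,\la)\g(x)^*f(x)dx.
\end{equation}
We define $W=P_l\clw$.

According to \eqref{X} and \eqref{Psi2}, the operator $R_\xi=S-\clw P_\xi^*P_\xi\clw^*$ is nonnegative and $\|R_\xi^{1/2}e_\la c\|^2\le|c|^2\E^{-2\eta\xi}/(2\eta)$. Thus the transform of any function $R_\xi^{1/2}g$ is $O(\E^{-\xi\eta})$, and Lemma \ref{LaSup} shows that $P_\xi R_\xi=0$. In view of \eqref{Tconv} we have $P_\xi T=T_\xi P_\xi$, and so $P_\xi SP_\xi^*=S_\xi$. Now $P_lR_lP_l^*=0$ means that $WW^*=S_l$. Furthermore,
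\[
P_\xi\clw(I-P_\xi^*P_\xi)\clw^*P_\xi^*=P_\xi(R_\xi-R_l)P_\xi^*=0.
\]
Hence $P_\xi\clw(I-P_\xi^*P_\xi)=0$, which is \eqref{W2}.

Step 2. Since $\Psi H=(\I/\la)\Psi'j$, formula \eqref{Wf} gives
\[
\wh{\clw\g}(\la)=\frac{\I}{\la}\begin{bmatrix}-\psi(\la)&I_{m_2}\end{bmatrix}+\frac{\I}{\la}\Psi(l,\la)j.
\]
The first term on the right is the transform of $\begin{bmatrix}\Phi_1&I_{m_2}\end{bmatrix}$. So the second equality in \eqref{W1} follows from \eqref{Psi3} and Lemma \ref{LaSup}. Next, integration by parts yields
\[
\wh{\clw Kf}(\la)=-\frac1\la\int_0^l\Psi'(x,\la)\int_0^x\g^*f\,dt\,dx
=\frac1\la\wh{\clw f}(\la)-\frac1\la\Psi(l,\la)\int_0^l\g^*f\,dt.
\]
Here $\la^{-1}\wh{\clw f}$ is the transform of $-\I\int_0^x\clw f\,dt$, and the same argument gives $WK=AW$.

Step 3. Let $H$ be a Dirac Hamiltonian and let $Wf=0$. Then $\clw f$ vanishes on $(0,l)$, and so $F=\wh{\clw f}$ satisfies
\begin{equation}\label{F}
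|F(\la)|\le\|f\|\,\E^{-l\eta}/\sqrt{2\eta}\qquad(\la\in\BC_+).
\end{equation}
We compare two solutions of the equation
\begin{equation}\label{inh}
y'=\I\la jHy+j\g^*f.
\end{equation}
The first one is entire in $\la$, and the second one is defined for $\la\in\BC_+$:
\begin{align*}
y(x,\la)&=\int_0^xw(x,\la)w(t,\la)^{-1}j\g(t)^*f(t)dt,\\
y_0(x,\la)&=y(x,\la)+w(x,\la)\begin{bmatrix}0\\F(\la)\end{bmatrix}.
\end{align*}
Since $(\Psi jy)'=\Psi\g^*f$, we have $\Psi(l,\la)jy(l,\la)=F(\la)$. By \eqref{wjw}, $\Psi jw=\begin{bmatrix}\psi&-I_{m_2}\end{bmatrix}$, and therefore $\Psi(l,\la)jy_0(l,\la)=0$. By \eqref{Psi1}, the vector $y_0(l,\la)$ then has the form $\left[\begin{smallmatrix}I\\ \psi_l(\la)\end{smallmatrix}\right]c$. Consequently $y_0^*jy_0\ge0$ at $x=l$, whereas $y_0^*jy_0=-|F|^2\le0$ at $x=0$. Equation \eqref{inh} implies that
\[
(y_0^*jy_0)'=-2\eta|\g y_0|^2+2\Re(f^*\g y_0).
\]
Integrating over $(0,l)$, we obtain
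\begin{equation}\label{y0}
\|\g y_0(\cdot,\la)\|\le\|f\|/\eta.
\end{equation}

Fix $\xi<l$ and $g\in L^2_{m_2}(0,\xi)$, and put
\[
h(\la)=\int_0^\xi g^*\g\,y(x,\la)dx,\qquad h_0(\la)=\int_0^\xi g^*\g\,y_0(x,\la)dx.
\]
Then $|h_0(\la)|\le C/\eta$ by \eqref{y0}. From \eqref{Gr} and \eqref{F} we get, for every $\ve>0$,
\[
|h(\la)-h_0(\la)|\le C_\ve\E^{\ve|\la|-(l-\xi)\eta}\qquad(\eta\ge1).
\]
In particular, $|h(\la)|\le C_\ve\E^{\ve|\la|}$ for $\eta\ge1$. For $\eta\le1$ the same bound follows directly from \eqref{Gr} and the definition of $y$. Thus Lemma \ref{LaSep} applies with $\delta=(l-\xi)/2$, and $h\equiv0$.

Since $g$ and $\xi$ are arbitrary, the function $y(x)=y(x,0)=j\int_0^x\g^*f\,dt$ satisfies $\g y=0$ a.e.\ on $(0,l)$. Then $(y^*jy)'=2\Re(f^*\g y)=0$, and so $y^*Gy=y^*jy+2|\g y|^2=0$. Hence $y=0$ and $\g^*f=0$. Finally, $f=-\g j\g^*f=0$.
\epr

\begin{Rk}\label{RkEx}\rm
The inverses of $W$ and $S_l$ may be unbounded. Let $m_1=m_2=1$, let $a(x)=1$ for $x\le1$ and $a(x)=\sqrt{x-1}$ for $x>1$, and put
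\[
G=\frac12\begin{bmatrix}a+a^{-1}&a-a^{-1}\\a-a^{-1}&a+a^{-1}\end{bmatrix}.
\]
Suppose that $S_2\ge c^2I$ with $c>0$. Take $0<\delta<1$, $l=1+\delta$ and $J=(1-\delta,l)$. Then $S_l\ge c^2I$, and so $\|W^{-1}\|\le1/c$. If $f$ is supported in $J$, then so is $Wf$, and $c\|Kf\|\le\|AWf\|\le2\delta\|f\|$. The compression of $-\I(K-K^*)$ to $L^2(J)$ has the same nonzero eigenvalues as $j\int_JH$. Hence the eigenvalues of $j\int_JG$ are $O(\delta)$. But they equal $\pm(\int_Ja\int_Ja^{-1})^{1/2}$, which is at least $\delta^{3/4}$ in modulus. This is a contradiction.
\end{Rk}

\section{Solution of the inverse problem}\label{Inv}
In view of Proposition \ref{PnW}, Theorem \ref{Main}(i) is contained in the following local statement.

\begin{Tm}\label{TmIP}
Let $H$ be a Dirac Hamiltonian and let $\vp\in\cln(l)$. Then \eqref{rec} holds for $0\le\xi\le l$.
\end{Tm}
\bpr
Assume first only that $H$ is admissible. By \eqref{W1} and \eqref{W2} we have $S_\xi=W_\xi W_\xi^*$ and $\Pi_\xi c=W_\xi P_\xi\g c$. As $\ve\downarrow0$, the operators
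\[
W_\xi^*(W_\xi W_\xi^*+\ve I)^{-1}W_\xi=W_\xi^*W_\xi(W_\xi^*W_\xi+\ve I)^{-1}
\]
tend strongly to the orthogonal projector $\mathcal P_\xi$ onto $(\ker W_\xi)^\perp$. Hence the limit \eqref{M} is finite and
\begin{equation}\label{proj}
c^*M(\xi)c=\|\mathcal P_\xi P_\xi\g c\|^2\qquad(c\in\BC^m,\ 0<\xi\le l).
\end{equation}
If $H$ is a Dirac Hamiltonian, then $\mathcal P_l=I$, which proves \eqref{rec} for $\xi=l$. The case $\xi<l$ follows because $\cln(l)\subset\cln(\xi)$.
\epr

\begin{Rk}\rm
The $j$-unitarity of $G$ cannot be dropped. All the Hamiltonians $\diag(0,h(x))$ with locally summable $h\ge I_{m_2}$ are admissible and have the Weyl function $0$. For $m_2>1$ they are, in general, not even related by a change of the variable $x$.
\end{Rk}

We now pass from $H$ to the potential. Let $v$ be locally summable. The matrix $U'U^{-1}=\I jV$ is Hermitian, so $G=U^*U$ gives $H'=U^*U'$. Thus $U$ and $v$ are found from
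\begin{equation}\label{Uv}
U'=jUjH',\qquad U(0)=I_m,\qquad V=-\I jU'U^{-1}.
\end{equation}

Next, let $q$ be as in Corollary \ref{CyPot}. Put $Q=\I j\left[\begin{smallmatrix}0&q\\q^*&0\end{smallmatrix}\right]$, so that $Q=Q^*$ and $Qj=-jQ$. System \eqref{D} with $v=q'$ is understood as
\begin{gather}
du(x,z)=\I zju(x,z)dx+d\Lambda(x)\,u(x-0,z),\qquad u(0,z)=I_m,\label{Dq}\\
\Lambda(x)=Q^c(x)+\sum_{t\le x}\big(\E^{\Delta Q(t)}-I_m\big).\nonumber
\end{gather}
Here $Q^c$ is the continuous part of $Q$, and $\Delta Q(t)$ is its jump at $t$. In case (a) the integrals are Lebesgue--Stieltjes integrals, and atoms are treated as in \cite{Ze}. In case (b) we have $\Lambda=Q^c=Q$ and the integrals are Young integrals \cite{FV}. In both cases \eqref{Dq} has a unique solution with the same regularity as $q$, and the product rule is valid.

\medskip\noindent\textit{Proof of Corollary \ref{CyPot}.}
Let $U=u(\cdot,0)$. Since $dQ^c\,j+j\,dQ^c=0$ and the matrices $\E^{\Delta Q}$ are $j$-unitary, $U$ is $j$-unitary. It is locally bounded, so \eqref{U} defines a Dirac Hamiltonian $H$. The product rule gives \eqref{uw}. Hence the Weyl function of \eqref{Dq} is the Weyl function of $H$.

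Let $q$ and $\wt q$ belong to the same class and have the same Weyl function. By Theorem \ref{TmIP} and right continuity, $U^*U=\wt U^*\wt U$ everywhere. Thus $\Theta=\wt UU^{-1}$ is both unitary and $j$-unitary, and therefore block diagonal. At each point $t>0$ we have
\[
\Theta(t)\,\E^{\Delta Q(t)}=\Theta(t-0)\big(\Theta(t-0)^*\E^{\Delta\wt Q(t)}\Theta(t-0)\big).
\]
Both sides are polar decompositions, so $\Theta(t)=\Theta(t-0)$. Hence $\Theta$ is continuous, and the product rule yields
\[
d\Theta=d\wt Q^c\,\Theta-\Theta\,dQ^c.
\]
The left-hand side is block diagonal and the right-hand side is block off-diagonal. Therefore $\Theta\equiv I_m$. It follows that $U=\wt U$ and $\Lambda=\wt\Lambda$. Since the exponential is injective on Hermitian matrices, $q=\wt q$.
\epr

Local Borg--Marchenko theorems go back to Simon \cite{Si}. The next theorem extends those of \cite{CG,Sa15} to all Dirac Hamiltonians. Objects associated with $\wt H$ carry a tilde.

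\begin{Tm}\label{BM}
Let $H$ and $\wt H$ be Dirac Hamiltonians, and let $\vp\in\cln(l)$ and $\wt\vp\in\wt\cln(l)$ $($for instance, let $\vp$ and $\wt\vp$ be their Weyl functions$)$. The following are equivalent:

{\rm (i)} $H=\wt H$ a.e.\ on $(0,l)$;

{\rm (ii)} on some ray $\Re z=c\,\Im z$ we have $\vp(z)-\wt\vp(z)=O(\E^{-2\xi\Im z})$ as $\Im z\to\infty$, for every $\xi<l$;

{\rm (iii)} $\Phi_1=\wt\Phi_1$ a.e.\ on $(0,l)$.
\end{Tm}
\bpr
Assume (i). Then $w=\wt w$ on $[0,l]$, and \eqref{wjw} gives $\psi-\wt\psi=\Psi(l,\cdot)j\wt Y(l,\cdot)$. By \eqref{En} we have $2\eta\int_0^l\wt Y^*H\wt Ydx\le I_{m_1}$. Integrating $\wt Y'=\I\la jH\wt Y$, we see that $\wt Y(l,\I\eta)=O(\sqrt\eta)$. Now (ii) follows from \eqref{Psi3}.

Statement (ii) implies (iii) by \eqref{PhiT} and Lemma \ref{LaSup}. Finally, by \eqref{Tconv}, the operators $S_\xi$ and $\Pi_\xi$ depend only on the values of $\Phi_1$ on $(0,\xi)$. So (iii) implies (i) by Theorem \ref{TmIP}.
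\epr

\section{Characterization of Weyl functions}
We approximate a given Schur function by Weyl functions of systems with locally square-summable potentials. These are supplied by the following result of A.L.~Sakhnovich.

\begin{Pn}\label{PnSa} {\rm\cite[Theorem 1.6 and its proof in Section 3]{Sa18}}
Let $\vp$ be a Schur function such that $\Phi_1(x)=\int_0^xk(t)dt$ with $k\in L^2_{\rm loc}[0,\infty)$, and let all $S_\xi$ be boundedly invertible. Then $\vp$ is the Weyl function of a system \eqref{D} with $v\in L^2_{\rm loc}[0,\infty)$. Moreover,
\[
S_\xi^{-1}=E_\xi^*E_\xi,\qquad E_\xi=I+\int_0^xE(x,t)\,\cdot\,dt,\qquad v=-\I(E_\xi k)^*\ \text{ on }(0,\xi),
\]
where the kernel $E(x,t)$ is continuous and does not depend on $\xi$.
\end{Pn}

A weak limit of Dirac Hamiltonians is admissible and satisfies $\tr jH=-m_2$, but it need not be a Dirac Hamiltonian. We therefore need a converse of the last statement of Proposition \ref{PnInt}.

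\begin{La}\label{LaConv}
Under the conditions of Proposition \ref{PnInt}, assume that $\tr jH=-m_2$ a.e.\ and that $\g^*f=0$ for all $f\in\ker W$. Then $G$ is positive and $j$-unitary a.e.\ on $(0,l)$.
\end{La}
\bpr
Let $\tau=-\Im\la>0$, $Z=w\left[\begin{smallmatrix}I_{m_1}\\0\end{smallmatrix}\right]$ and $N=Z^*jZ$. Then
\begin{equation}\label{N}
N'=2\tau Z^*HZ,\qquad N(0,\la)=I_{m_1},\qquad w_{11}^*w_{11}\ge N\ge I_{m_1}.
\end{equation}
We estimate $\det N(l,-\I\tau)$ from above and from below.

Step 1. Put $d(\la)=\det w_{11}(l,\la)$. By \eqref{N}, $\|w_{11}(l,\la)\|\le|d(\la)|$, and $\log|d|$ is a nonnegative harmonic function in the lower half-plane. Hence $(1+t^2)^{-1}\log|d(t-\I)|$ is summable on $\BR$. Fix a unit vector $c\in\BC^{m_1}$. From \eqref{N} we also get $\|\g Z(\cdot,\la)c\|\le|d(\la)|$ for $\tau=1$.

Equation \eqref{C} means that $(I-\la K)\g w=\g$. So, by \eqref{W1},
\[
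W\g Zc=(I-\la A)^{-1}\Phi_1c=\Phi_1(x)c-\I\la\int_0^x\E^{-\I\la(x-t)}\Phi_1(t)c\,dt,
\]
and the norm of this function is $O(|\la|)$ for $\tau\ge1$. Let $g$ belong to the range of $W^*$ and let $\|g\|\le1$. Then the entire function $h(\la)=(\g Z(\cdot,\la)c,g)$ is $O(|\la|)$ for $\tau\ge1$, and $|h|\le|d|$ for $\tau=1$. The Poisson inequality gives
\[
\log|h(-\I-\I\sigma)|\le\frac\sigma\pi\int_\BR\frac{\log|d(t-\I)|}{t^2+\sigma^2}dt\qquad(\sigma>0).
\]
The right-hand side is $o(\sigma)$ as $\sigma\to\infty$ and does not depend on $g$ or $c$. By assumption, $\g Zc$ is orthogonal to $\ker W$, so it lies in the closure of the range of $W^*$. Taking the supremum over $g$, we obtain $\|\g Z(\cdot,-\I\tau)c\|\le\E^{o(\tau)}$. In view of \eqref{N},
\begin{equation}\label{up}
\log\det N(l,-\I\tau)=o(\tau)\qquad(\tau\to\infty).
\end{equation}

Step 2. Fix $x$. By \eqref{Gin}, $G>0$, so the forms $G$ and $j$ can be diagonalized simultaneously. That is, $G=\Omega^*D\Omega$, where $\Omega$ is $j$-unitary and $D=\diag(D_1,D_2)$ is diagonal. The inequalities $G\ge\pm j$ mean that $D\ge I_m$. Since $2H=\Omega^*(D-j)\Omega$, the condition $\tr jH=-m_2$ takes the form
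\[
\tr(D_1-I_{m_1})=\tr(D_2-I_{m_2})=:a(x)\ge0.
\]
The function $a$ is measurable, because $a+m_1$ is the sum of the positive eigenvalues of $jG$. Write $\Omega ZN^{-1/2}=\left[\begin{smallmatrix}Z_1\\Z_2\end{smallmatrix}\right]$. Then $Z_1^*Z_1-Z_2^*Z_2=I_{m_1}$ and $Z_1$ is square, so $Z_1Z_1^*\ge I_{m_1}$. Hence
\[
(\log\det N)'=2\tau\tr\big(N^{-1/2}Z^*HZN^{-1/2}\big)\ge\tau\tr\big(Z_1^*(D_1-I_{m_1})Z_1\big)\ge\tau a(x).
\]
Integrating and comparing with \eqref{up}, we see that $a=0$ a.e. Thus $D=I_m$, and $G=\Omega^*\Omega$ is $j$-unitary.
\epr

\noindent\textit{Proof of Theorem \ref{Main}(ii).}
Step 1. For $0<\sigma<1$ and $\nu>0$ put
\[
\psi_{\sigma,\nu}(\la)=\frac{\sigma\nu}{\nu-\I\la}\,\psi(\la).
\]
This function belongs to $H^2$ and is bounded by $\sigma$, so $\psi_{\sigma,\nu}(2z)$ satisfies the conditions of Proposition \ref{PnSa}. Let $H_{\sigma,\nu}$ be the corresponding Dirac Hamiltonian and let $M_{\sigma,\nu}(\xi)=\int_0^\xi H_{\sigma,\nu}dx$.

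Denote by $J_\nu$ the convolution with $\nu\E^{-\nu x}$ in $L^2_{m_2}(0,\xi)$. Passing from $\psi$ to $\psi_{\sigma,\nu}$ replaces $T_\xi$ by $\sigma J_\nu T_\xi$ and $\Phi_1$ by $\sigma J_\nu\Phi_1$. The contractions $J_\nu$ and $J_\nu^*$ tend strongly to $I$ as $\nu\to\infty$. Since $I-\sigma^2J_\nu T_\xi T_\xi^*J_\nu^*\ge(1-\sigma^2)I$, the inverses of these operators converge strongly as well. By part (i),
\[
\lim_{\nu\to\infty}M_{\sigma,\nu}(\xi)=\sigma^{-2}D_\sigma\Pi_\xi^*\big(S_\xi+(\sigma^{-2}-1)I\big)^{-1}\Pi_\xi D_\sigma,
\]
where $D_\sigma=\diag(\sigma I_{m_1},I_{m_2})$. The right-hand side tends to $M(\xi)$ as $\sigma\uparrow1$. So we may choose $\sigma_n\uparrow1$ and $\nu_n\to\infty$ such that $M_n:=M_{\sigma_n,\nu_n}$ tends to $M$ at all rational points. The functions $M_n$ are nondecreasing and $M$ is continuous, so the convergence is locally uniform.

The functions $M_n(\xi)$ and $M_n(\xi)+\xi j$ are nondecreasing, and $\tr jM_n(\xi)=-m_2\xi$. Hence $H:=M'$ is admissible and $\tr jH=-m_2$.

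Step 2. Let $w_n$ and $w$ be the solutions of \eqref{C} for $M_n'$ and $H$, and fix $l$ and $\la$. The integrals $\int_0^l\|M_n'\|dx\le\tr M_n(l)$ are bounded. By Gronwall's inequality, the functions $w_n^{-1}$ and their variations on $[0,l]$ are uniformly bounded. Integrating by parts in
\[
w_n(l,\la)^{-1}w(l,\la)-I_m=\I\la\int_0^lw_n^{-1}j(M-M_n)'w\,dx,
\]
we see that $w_n(l,\la)\to w(l,\la)$. Since also $\psi_{\sigma_n,\nu_n}\to\psi$, the inequality defining $\cln(l)$ passes to the limit. By Proposition \ref{PnW}, $\vp$ is the Weyl function of $H$.

Step 3. Apply Proposition \ref{PnInt} to $H$, with $\g=H^{1/2}$ and any $l$. As $M$ is absolutely continuous and $M(0)=0$, we have $c^*M(\xi)c=\|P_\xi\g c\|^2$. Comparison with \eqref{proj} shows that $P_\xi\g c$ is orthogonal to $\ker W_\xi$ for all $c$ and all $\xi\le l$. If $Wf=0$, then $P_\xi f\in\ker W_\xi$ by \eqref{W2}. Hence $\int_0^\xi\g^*f\,dx=0$ for all $\xi\le l$, that is, $\g^*f=0$. By Lemma \ref{LaConv}, $H$ is a Dirac Hamiltonian.
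\epr

Finally, we single out the Weyl functions of potentials from $L^p_{\rm loc}$. For $p=2$, and with the additional condition that all $S_\xi$ be boundedly invertible, this was done in \cite{Sa18}. For square potentials on a finite interval and $p<\infty$, the analogous correspondence with Krein accelerants is given in \cite{Puy,MyP}. The splitting of a kernel into a small part and a bounded part, which we use below, is also employed in \cite{MyP}.

\begin{Tm}\label{TmLp}
Let $1\le p\le\infty$. A Schur function $\vp$ is the Weyl function of a system \eqref{D} with $v\in L^p_{\rm loc}[0,\infty)$ if and only if $\Phi_1(x)=\int_0^xk(t)dt$ with $k\in L^p_{\rm loc}[0,\infty)$. The potential is unique and is given by \eqref{rec} and \eqref{Uv}.
\end{Tm}
\bpr
The last statement has been proved already. Step 1 gives necessity, and Steps 2 and 3 give sufficiency.

Step 1. Let $v\in L^p(0,l)$ and $\la=2z$. Solving \eqref{D} by iterations, we find that the lower block row of $\E^{\I lz}u(l,z)$ equals
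\[
\begin{bmatrix}0&I_{m_2}\end{bmatrix}\Big(I_m+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<l}\E^{\I\la s}\,\I jV(t_n)\cdots\I jV(t_1)\,dt_1\cdots dt_n\Big),
\]
where $s=t_n-t_{n-1}+\dots\pm t_1\in(0,l)$. Take $s$ as a variable instead of $t_n$. By Minkowski's inequality, the $n$-th term is the transform of a function whose norm in $L^p(0,l)$ is at most $\|v\|_p\|v\|_1^{n-1}/(n-1)!$. Thus
\[
\E^{\I lz}u_{21}(l,z)=\wh b(\la),\qquad \E^{\I lz}u_{22}(l,z)=I_{m_2}+\wh a(\la),\qquad a,b\in L^p(0,l).
\]
By \eqref{uw}, $u^*ju=\E^{-\eta x}w^*jw\le\E^{-\eta x}j$. So $u_{22}$ is invertible in $\BC_+$, and $-u_{22}(l,\cdot)^{-1}u_{21}(l,\cdot)$ belongs to $\cln(l)$. By Theorem \ref{BM}, this function and the Weyl function have the same $\Phi_1$ on $(0,l)$. Hence $\Phi_1+a*\Phi_1=\int_0^xb\,dt$ on $(0,l)$. Convolution with $a$ is quasinilpotent in $L^p(0,l)$ and in $L^1(0,l)$. Therefore $\Phi_1=\int_0^xk\,dt$, where $k\in L^p(0,l)$ is the solution of $k+a*k=b$.

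Step 2. Now let $k\in L^p_{\rm loc}$. Then $Tf=-k*f$, and all $T_\xi$ are compact. We claim that $\|T_\xi\|<1$. Otherwise $\|T_\xi f\|=\|f\|$ for some $f\ne0$ supported in $[0,\xi]$. The shifts $f_s=f(\cdot-s)$, $0<s<1$, then satisfy $\|T_{\xi+1}f_s\|=\|f_s\|$. They are linearly independent eigenvectors of $T_{\xi+1}^*T_{\xi+1}$ with the eigenvalue $1$, which contradicts compactness.

Put $\psi_n(\la)=n(n-\I\la)^{-1}\psi(\la)$. The corresponding functions $k_n=J_nk$ are continuous and tend to $k$ in $L^1_{\rm loc}$. Fix $l$. We have $\|k_n\|_{L^p(0,l)}\le\|k\|_{L^p(0,l)}$, and the operators
\[
S_{n,\xi}=I-B_n,\qquad B_n=J_nT_\xi T_\xi^*J_n^*,
\]
have inverses which are bounded uniformly in $n$ and $\xi\le l$. By Proposition \ref{PnSa}, $\psi_n(2z)$ is the Weyl function of some potential $v_n$. Since $(E_x^*g)(x)=g(x)$ for continuous $g$, we have
\begin{equation}\label{vn}
v_n(x)=-\I\big((S_{n,x}^{-1}k_n)(x)\big)^*,
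\end{equation}
where the function $S_{n,x}^{-1}k_n$ is continuous on $[0,x]$.

Step 3. Let $\mu$ be the sum of a nonnegative function from $L^1(\BR)$ and a nonnegative multiple of the unit mass at $0$. For an operator $B$ in $L^2_{m_2}(0,\xi)$ we write $B\prec\mu$ if $|Bf|\le\mu*|f|$ a.e.\ for all $f$. Sums and products of operators are majorized by the sums and convolutions of their majorants. All majorants below are independent of $\xi\le l$.

Let $\vk_n(x)=\|k_n(x)\|$ and $\vk_{ns}(x)=\|k_n(x)-k_s(x)\|$ on $(0,l)$, and let these functions vanish elsewhere. Then
\[
B_n-B_s\prec\rho_{ns}:=\vk_{ns}*\vk_n(-\,\cdot)+\vk_s*\vk_{ns}(-\,\cdot),
\]
and $\|\rho_{ns}\|_1\to0$ as $n,s\to\infty$. Choose $n_0$ such that $\|\rho_{nn_0}\|_1\le1/2$ for $n\ge n_0$. For such $n$ put $B=B_{n_0}$ and $R=(I-(B_n-B))^{-1}$. The Neumann series shows that $R$ has a majorant of total mass at most $2$. Since $S_{n,\xi}=R^{-1}-B$, we have
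\[
S_{n,\xi}^{-1}=R+R\big(B+BS_{n,\xi}^{-1}B\big)R.
\]
The kernel of $B$ is bounded by $\|\vk_{n_0}\|_2^2$. Hence the kernel of $B+BS_{n,\xi}^{-1}B$ is bounded uniformly in $n$ and $\xi$, and this operator is majorized by a fixed multiple of the indicator of $[-l,l]$. It follows that $S_{n,\xi}^{-1}\prec\mu_n$ for $n\ge n_0$, where the total masses of $\mu_n$ are bounded. We combine this with \eqref{vn} and the identity
\[
S_{n,x}^{-1}k_n-S_{s,x}^{-1}k_s=S_{n,x}^{-1}\big(k_n-k_s+(B_n-B_s)S_{s,x}^{-1}k_s\big)
\]
to obtain, for $0<x<l$ and $n,s\ge n_0$,
\begin{align*}
\|v_n(x)\|&\le(\mu_n*\vk_n)(x),\\
\|v_n(x)-v_s(x)\|&\le\big(\mu_n*(\vk_{ns}+\rho_{ns}*\mu_s*\vk_s)\big)(x).
\end{align*}
Here the inequalities valid a.e.\ on $(0,x)$ extend to the endpoint $x$ because both of their sides are continuous there.

By Young's inequality, $\{v_n\}$ is bounded in $L^p(0,l)$ and is a Cauchy sequence in $L^1(0,l)$. As $l$ is arbitrary, $v_n\to v$ in $L^1_{\rm loc}$ for some $v\in L^p_{\rm loc}$. The fundamental solutions converge as well, and $\psi_n\to\psi$. So $\vp$ belongs to all the sets $\cln(l)$ associated with $v$, and it is the Weyl function of $v$ by Proposition \ref{PnW}.
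\epr

\begin{thebibliography}{99}

\bibitem{AHM} S. Albeverio, R. Hryniv and Ya. Mykytyuk, Inverse spectral problems for Dirac operators with summable potentials, Russ. J. Math. Phys. 12 (2005), 406--423.

\bibitem{AD} D.Z. Arov and H. Dym, \textit{Bitangential Direct and Inverse Problems for Systems of Integral and Differential Equations}, Cambridge University Press, 2012.

\bibitem{Be} M.I. Belishev, Recent progress in the boundary control method, Inverse Problems 23 (2007), R1--R67.

\bibitem{BR} R.V. Bessonov and R.V. Romanov, An inverse problem for weighted Paley--Wiener spaces, arXiv:1509.08117.

\bibitem{dB} L. de Branges, \textit{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{CG} S. Clark and F. Gesztesy, Weyl--Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators, Trans. Amer. Math. Soc. 354 (2002), 3475--3534.

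\bibitem{EKT} J. Eckhardt, A. Kostenko and G. Teschl, Inverse uniqueness results for one-dimensional weighted Dirac operators, arXiv:1305.3100.

\bibitem{FKRS} B. Fritzsche, B. Kirstein, I.Ya. Roitberg and A.L. Sakhnovich, Recovery of Dirac system from the rectangular Weyl matrix function, arXiv:1106.1263.

\bibitem{FV} P.K. Friz and N.B. Victoir, \textit{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GS} F. Gesztesy and A.L. Sakhnovich, The inverse approach to Dirac-type systems based on the $A$-function concept, arXiv:1903.00779.

\bibitem{Kr} M.G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, Dokl. Akad. Nauk SSSR 105 (1955), 637--640.

\bibitem{LW} M. Langer and H. Woracek, A local inverse spectral theorem for Hamiltonian systems, Inverse Problems 27 (2011), 055002.

\bibitem{MP} N. Makarov and A. Poltoratski, Etudes for the inverse spectral problem, arXiv:2204.08395.

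\bibitem{MyP} Ya.V. Mykytyuk and D.V. Puyda, On the accelerants of non-self-adjoint Dirac operators, arXiv:1410.3210.

\bibitem{Puy} D.V. Puyda, Inverse spectral problems for Dirac operators with summable matrix-valued potentials, arXiv:1205.2250.

\bibitem{Sa15} A.L. Sakhnovich, Inverse problem for Dirac systems with locally square-summable potentials and rectangular Weyl functions, J. Spectr. Theory 5 (2015), 547--569; arXiv:1401.3605.

\bibitem{Sa18} A.L. Sakhnovich, On accelerants and their analogs, and on the characterization of the rectangular Weyl functions for Dirac systems with locally square-integrable potentials on a semi-axis, Oper. Theory Adv. Appl. 263 (2018); cited from arXiv:1611.00550.

\bibitem{Sa23} A.L. Sakhnovich, Dirac systems with locally square-integrable potentials: direct and inverse problems for the spectral functions, arXiv:2306.12976.

\bibitem{SSR} A.L. Sakhnovich, L.A. Sakhnovich and I.Ya. Roitberg, \textit{Inverse Problems and Nonlinear Evolution Equations}, De Gruyter, 2013.

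\bibitem{SaL} L.A. Sakhnovich, \textit{Spectral Theory of Canonical Differential Systems. Method of Operator Identities}, Birkh\"auser, 1999.

\bibitem{Si} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{Ze} J. Zeng, Gelfand--Levitan condition for Dirac operators, arXiv:2508.09002.

\end{thebibliography}
\end{document}
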